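\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator*{\Pro}{\mathbb{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Synd}{Synd}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Non-commutative codes and the Gilbert--Varshamov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

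\begin{abstract}
A multi-subset of a group has \emph{detection probability} at least $\delta$ if every proper subgroup misses a $\delta$-fraction of it. Chapman, Dinur and Lubotzky proved that groups of rank $k$ have such subsets of size $O(k)$ for some small absolute $\delta>0$. They asked whether these \emph{universal codes} can reach the Gilbert--Varshamov (GV) bound, and whether their words can have linear length.

We show that for every $\delta<1/2$ above an absolute threshold, there are universal codes of size $\lceil (k+1)/(1-H_2(\delta))\rceil$, which is the GV bound, with words of length $O(k)$. As $\delta\to0$ we come within a factor $1.52$ of the GV redundancy, and for every $\delta<1/2$ within an absolute constant factor. For finite groups we reach the GV bound at all rates, and we do so in its $q$-ary form for the maximal subgroups of every index $q$ at once. This last statement is false for free groups.
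\end{abstract}

\maketitle

\section{Introduction}

For a finite multi-subset $A$ of a group $G$ and a subgroup $H\leq G$, let $\wt_H(A)$ be the number of elements of $A$ outside $H$, counted with multiplicity. Following Chapman, Dinur and Lubotzky \cite{CDL}, the \emph{detection probability} of $A$ is
\[
\delta(A;G)=\inf\left\{\frac{\wt_H(A)}{|A|}\ \middle|\ H\lneq G\right\}.
\]
When generators of $G$ are given, $L(A)$ is the largest word length of an element of $A$. Write $H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x)$ for the $q$-ary entropy function. Our main result is the following.

\begin{thm}[Main Theorem]\label{thm:main}
There are absolute constants $\delta_0<1/2$ and $C_0$ with the following property. Let $\delta_0\leq\delta<1/2$, and let $k,n$ be positive integers with
\[
n\geq \frac{k+1}{1-H_2(\delta)}.
\]
Then every group $G$ with $k$ given generators has a multi-subset $A$ with
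\[
|A|=n,\qquad \delta(A;G)\geq\delta,\qquad L(A)\leq C_0k.
\]
\end{thm}

The same $n$ words serve all groups, since we construct them in the free group $\cF_k$. Multi-subsets of $\cF_k$ are called \emph{universal codes}, and $k/|A|$ is their \emph{rate}. We compare Theorem \ref{thm:main} with earlier work from three directions.

\subsection*{I. Rate versus distance}
For $G=\FF_2^k$, a generating multi-subset is the list of columns of a generator matrix, and its detection probability is the normalized distance of the resulting code. So universal codes are never better than binary linear codes. For those, the best known asymptotic rate at normalized distance $\delta$ is the GV bound $1-H_2(\delta)$ \cite{Gil,Var}.

The main theorem of \cite{CDL} gives universal codes with $|A|\leq 8k$ and constant detection probability; the value worked out there is $2^{-130}$. That paper asks whether universal codes achieve the GV bound. Theorem \ref{thm:main} says that they do at all sufficiently low rates. Any asymptotic improvement of its rate would beat the GV bound for binary linear codes.

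\subsection*{II. Word length}
The words of the good codes in \cite{CDL} have polynomial length, and \cite[Problem 7.3]{CDL} asks for linear length. This would be optimal, as $L(A)\geq\delta(A;\cF_k)k$ always holds \cite[Proposition 6.1]{CDL}. All the universal codes constructed here have linear length.

\subsection*{III. Random codes}
The classical GV bound is attained by independent random vectors. Best and Lubotzky \cite{BL} recently showed that this approach breaks down in $\cF_k$: a linear number of independent words, drawn from the universal Hadamard code or from a ball of radius at least $7$, typically fails even to generate. For a family of finite groups, they proved that uniformly random tuples are good codes exactly when the family has uniform polynomial maximal subgroup growth. Their lower bound on the rate is the GV rate divided by the growth exponent. Our codes are also random, but their elements are far from independent.

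\subsection*{Our results}
The starting point is a new construction of good universal codes, which solves \cite[Problem 7.3]{CDL} and allows any rate below $1$.

\begin{thm}[Universal codes with short words]\label{thm:short}
Let $k\geq1$.
\begin{enumerate}
\item There is $A\subseteq\cF_k$ with $|A|\leq 12000k$, $\delta(A;\cF_k)\geq 1/60$ and $L(A)\leq k$.
\item For every integer $1\leq\Delta\leq k$ there is $A\subseteq\cF_k$ with $|A|\leq k+12000\sqrt{k\Delta}$ and $L(A)\leq k$, such that $\wt_H(A)\geq\Delta$ for all $H\lneq\cF_k$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is deduced from item (1). Item (2) is used at the other end of the range, where the GV bound reads $|A|=(1+(1+o(1))H_2(\delta))k$.

\begin{thm}[High rate universal codes]\label{thm:high}
Let $c>c_*=1/\log_2\frac{e}{e-1}=1.511\ldots$. For all sufficiently small $\delta>0$ and all $k\geq\delta^{-2}$, there is $A\subseteq\cF_k$ with
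\[
|A|\leq(1+cH_2(\delta))k,\qquad \delta(A;\cF_k)\geq\delta,\qquad L(A)=O(k\log(1/\delta)).
\]
\end{thm}

\begin{cor}\label{cor:all}
There is an absolute constant $C$ such that for every $0<\delta<1/2$ and $k\geq\delta^{-2}$, some $A\subseteq\cF_k$ has $\delta(A;\cF_k)\geq\delta$ and
\[
|A|-k\leq C\left(\frac{k}{1-H_2(\delta)}-k\right).
\]
\end{cor}

For finite groups we obtain the whole range, with no assumption on subgroup growth.

\begin{thm}[GV bound for all finite groups]\label{thm:finite}
There is an absolute constant $\kappa$ with the following property. Let $k\geq1$ and $n\geq k+\kappa$, and for $q\geq2$ define $\delta_q\in[0,1-1/q]$ by
\begin{equation}\label{eq:deltaq}
n(1-H_q(\delta_q))=k+\kappa .
\end{equation}
Then every finite group $G$ generated by $k$ elements has a multi-subset $A$ of size $n$ such that
\begin{equation}\label{eq:qary}
\wt_M(A)\geq\delta_{[G:M]}\cdot n\qquad\text{for every maximal subgroup $M$ of $G$.}
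\end{equation}
In particular, $\delta(A;G)\geq\delta$ whenever $\delta<1/2$ and $n\geq(k+\kappa)/(1-H_2(\delta))$. For solvable groups one may take $\kappa=1$.
\end{thm}

For example, finite solvable groups have subsets of size $\lceil1.89(k+1)\rceil$ with detection probability $1/10$, compared with $85k$ in \cite{CDL}. The non-solvable case uses a theorem of Liebeck, Pyber and Shalev \cite{LPS}, and through it the classification of finite simple groups. At large distances the same method shows that $\FF_2^k$ is exactly the hardest finite group.

\begin{cor}\label{cor:exact}
Let $n$ be sufficiently large and $0.43\leq\delta\leq1/2$. Every finite group generated by $k$ elements has a multi-subset of size $n$ with detection probability at least $\delta$ if and only if there is a binary linear code of length $n$, dimension $k$ and distance at least $\delta n$.
\end{cor}

Problem 7.2 of \cite{CDL} asks whether universal codes face obstructions that classical codes do not. For the bound \eqref{eq:qary} they do.

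\begin{prop}[A non-commutative obstruction]\label{prop:obstruction}
Fix $0<R<1$, let $k$ be sufficiently large, and let $n=\lceil k/R\rceil$. Then no multi-subset of $\cF_k$ of size $n$ satisfies \eqref{eq:qary} for all maximal subgroups $M$ of finite index.
\end{prop}

The table summarizes the trade-offs, with rates taken as $k\to\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Groups & Detection probability & Rate & $L(A)$ & Source\\
\hline\hline
All & a small constant & $1/8$ & $\mathrm{poly}(k)$ & \cite{CDL}\\
All & $\Omega((1-R)^2)$ & any $R<1$ & $k$ & Theorem \ref{thm:short}\\
All & $\delta_0\leq\delta<1/2$ & $1-H_2(\delta)$ & $O(k)$ & Theorem \ref{thm:main}\\
All & small $\delta$ & $1-1.52H_2(\delta)$ & $O_\delta(k)$ & Theorem \ref{thm:high}\\
Finite & $0<\delta<1/2$ & $1-H_2(\delta)$ & no bound & Theorem \ref{thm:finite}\\
\hline
\end{tabular}
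\end{center}

\begin{rem}
We do not settle whether universal codes reach the binary GV bound for $\delta<\delta_0$. The value of $\delta_0$ given by our proof is extremely close to $1/2$. Also, our constructions are probabilistic, while \cite{CDL} has an explicit one.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:basic} collects basic facts. Section \ref{sec:universal} constructs the universal codes and proves Theorems \ref{thm:short}, \ref{thm:main} and \ref{thm:high}, in this order. Section \ref{sec:finite} treats finite groups, Section \ref{sec:obstruction} proves Proposition \ref{prop:obstruction}, and Section \ref{sec:open} lists open problems.

\section{Test subsets and error correction}\label{sec:basic}

Subsets such as $A$ are always multi-subsets, and $\sqcup$ adds multiplicities. Fix a basis $B=\{x_1,\dots,x_k\}$ of $\cF_k$. The \emph{syndrome} of $H\leq\cF_k$ is $\Synd(H)=B\setminus H$; it is non-empty exactly when $H$ is proper. The syndrome and the next two statements come from \cite{CDL}.

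\begin{obs}\label{obs:one}
A product in which exactly one factor lies outside a subgroup $H$ lies outside $H$.
\end{obs}

\begin{fact}\label{fact:subst}
Suppose $Q\subseteq\cF_m$ satisfies $\wt_K(Q)\geq\Delta$ for all $K\lneq\cF_m$. Let $\pi\colon\cF_m\to G$ be a homomorphism, and let $H\leq G$ be a subgroup that does not contain its image. Then $\wt_H(\pi(Q))\geq\Delta$.
\end{fact}
\begin{proof}
Take $K=\pi^{-1}(H)$.
\end{proof}

In particular, it is enough to prove Theorem \ref{thm:main} for $G=\cF_k$.

A \emph{random Hadamard word} is $x_1^{e_1}\cdots x_k^{e_k}$ with independent uniform $e_i\in\{0,1\}$. Its image under any non-trivial homomorphism $\chi\colon\cF_k\to\{\pm1\}$ is a uniform sign.

We use Hoeffding's inequality \cite{Hoe}: if $X$ is a sum of independent variables ranging over intervals of lengths $c_i$, then each of $\Pro[X-\Ex X\geq a]$ and $\Pro[X-\Ex X\leq-a]$ is at most $\exp(-2a^2/\sum c_i^2)$. We also use the following standard estimates; for the first two see \cite[Lemmas 2.1 and 2.2]{BL}.

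\begin{fact}\label{fact:entropy}\
\begin{enumerate}
\item For $0\leq\delta\leq1-1/q$, we have $\Pro[\mathrm{Bin}(n,1-1/q)<\delta n]\leq q^{-n(1-H_q(\delta))}$.
\item For $0<\delta\leq1/2$, the value $H_q(\delta)$ is non-increasing in $q\geq2$.
\item $1-H_2(\delta)\leq(1-2\delta)^2$.
\end{enumerate}
\end{fact}

\section{Universal codes}\label{sec:universal}

\subsection{Words of linear length}
A random word of length about $k/s$ has a constant chance of containing exactly one letter of a given syndrome of size $s$. The randomized construction in \cite[Section 3.2]{CDL} uses this at every scale $s$, and loses a factor $\log k$ by listing the scales side by side. We instead multiply the scales together along a binary tree, so each final word has at most one factor from each scale. Layered constructions in a similar spirit, for classical codes, appear in \cite{Spi,GHKPV}.

\begin{prop}\label{prop:tree}
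For all integers $1\leq s_0\leq k$ there is $T\subseteq\cF_k$ with
\[
4000\sqrt{ks_0}\leq|T|\leq12000\sqrt{ks_0},\qquad L(T)\leq k,
\]
such that $\wt_H(T)\geq|T|/60$ whenever $1\leq|\Synd(H)|\leq s_0$.
\end{prop}

\begin{proof}
The idea is that the level matching the syndrome pushes a constant fraction of the words out of $H$. The later levels use shorter and shorter factors, which rarely meet the syndrome and so undo little.

For $1\leq s\leq k$, let $j(s)$ be the largest $j\geq0$ with $4^js\leq k/2$, and let $j(s)=0$ if there is none. Then $\theta=4^{j(s)}s/k$ satisfies $1/8<\theta\leq1$, and $\theta\leq1/2$ if $j(s)\geq1$. Put $J=j(1)$ and
\[
m_j=2^{J-j}\lceil2000k/2^J\rceil\qquad(0\leq j\leq J).
\]
As $2^J\leq k$, we have $2000k2^{-j}\leq m_j\leq2001k2^{-j}$. Hence
\begin{equation}\label{eq:mj}
2000\sqrt{ks}\leq m_{j(s)}\leq6000\sqrt{ks}.
\end{equation}

Let $T_{J+1}$ consist of $m_J$ copies of the identity. Given $T_{j+1}$, of size $m_j$, choose for each $w\in T_{j+1}$ a product $h_w$ of $4^j$ uniformly random letters of $B$, all choices being independent. Call these $m_j$ products the \emph{factors of level $j$}, and set
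\[
T_j=\bigsqcup_{w\in T_{j+1}}\{w,\ wh_w\}.
\]
Then $|T_j|=2m_j$ and $L(T_j)\leq\sum_{i=0}^J4^i\leq k$.

Fix $\emptyset\neq C\subseteq B$, and write $s=|C|$ and $j=j(s)$. Let $U$ be the fraction of factors of level $j$ in which exactly one of the $4^j$ letters lies in $C$. For $i<j$, let $V_i$ be the fraction of factors of level $i$ containing some letter of $C$. Define
\[
X_C=\frac12\Big(U-\sum_{i<j}V_i\Big).
\]

Let $H$ be any subgroup with syndrome $C$, and let $f_i=\wt_H(T_i)/|T_i|$. If $h_w\notin H$, then $w$ and $wh_w$ are not both in $H$. So Observation \ref{obs:one} gives $f_j\geq U/2$. If $h_w\in H$, then $w$ and $wh_w$ are both inside $H$ or both outside it. Since $w$ itself is always kept, $f_i\geq f_{i+1}-V_i/2$ for $i<j$. Therefore
\begin{equation}\label{eq:fi}
f_i\geq X_C\qquad\text{for all }i\leq j.
\end{equation}

If $j=0$, then $\Ex X_C=\theta/2>1/16$. If $j\geq1$, then $\Ex U=\theta(1-s/k)^{4^j-1}\geq\theta(1-\theta)$ and $\Ex V_i\leq4^{i-j}\theta$. As $1/8<\theta\leq1/2$, this gives
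\[
\Ex X_C\geq\frac\theta2\Big(\frac23-\theta\Big)\geq\frac1{30}.
\]
The variable $X_C$ is a sum of independent terms, and the squares of their ranges add up to $\sum_{i\leq j}1/(4m_i)\leq1/(2m_j)$. By Hoeffding's inequality and \eqref{eq:mj},
\[
\Pro[X_C<1/60]\leq e^{-m_j/900}\leq e^{-2\sqrt{ks}}.
\]
Since $2+\ln x\leq2\sqrt x$, we have $\binom ks\leq(ek/s)^s\leq e^{-s}e^{2\sqrt{ks}}$. So the probability that $X_C<1/60$ for some $C$ is at most $\sum_{s\geq1}e^{-s}<1$.

Fix an outcome in which $X_C\geq1/60$ for all $C$, and let $T=T_{j(s_0)}$. Its size is given by \eqref{eq:mj}. If $s\leq s_0$ then $j(s_0)\leq j(s)$, so \eqref{eq:fi} applies to $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
For (1), take $s_0=k$. For (2), take $s_0=\Delta$ and $A=B\sqcup T$. If $|\Synd(H)|\geq\Delta$, then $\wt_H(B)\geq\Delta$. Otherwise $\wt_H(T)\geq4000\sqrt{k\Delta}/60\geq\Delta$.
\end{proof}

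\subsection{Subgroups of index at least three}
Only subgroups of index $2$ force detection probabilities down to $1/2$. We now show that all the other subgroups can be handled with room to spare, at a constant cost in the rate.

\begin{defn}
A multi-subset $Y\subseteq\cF_k$ is \emph{$\alpha$-spread} if $|Y\cap gH|\leq\alpha|Y|$ for every $g\in\cF_k$ and every subgroup $H$ of index at least $3$, finite or infinite.
\end{defn}

\begin{prop}\label{prop:spread}
There is an absolute constant $C_1\geq1$ such that every $\cF_k$ has a $0.4$-spread multi-subset $Y$ with $|Y|\leq C_1k$ and $L(Y)\leq C_1k$.
\end{prop}

\begin{proof}
A good code detects the setwise stabilizer of any one or two cosets. This forces a random walk of bounded length to spread out over at least three cosets. We then derandomize the walk using an expander, as in \cite{RV,CMR,JMRW}.

Let $A_0$ be given by Theorem \ref{thm:short}(1). Let $S$ consist of $A_0$, the inverses of its elements, and $2|A_0|$ copies of the identity. Put $t=300000$.

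\smallskip\noindent\emph{Step 1: the random walk.}
Let $H$ have index at least $3$, and let $\rho$ be the permutation representation on $\ell^2(\cF_k/H)$. For a multi-set $Z$, write $\rho(Z)$ for the average of $\rho(z)$ over $z\in Z$. The operator $P=\rho(S)$ is self-adjoint with spectrum in $[0,1]$, and $f=P^t\mathbf 1_H$ is a finitely supported probability distribution on $\cF_k/H$. By the spectral theorem,
\begin{equation}\label{eq:energy}
\frac14\Ex_{a\in A_0}\|\rho(a)f-f\|^2=\langle f,(I-P)f\rangle\leq\max_{0\leq x\leq1}x^{2t}(1-x)\leq\frac1{2t}.
\end{equation}

Let $f_1\geq f_2\geq f_3$ be the three largest values of $f$, attained at distinct cosets $c_1,c_2,c_3$. For $i=1,2$, the set $\Omega_i=\{c_1,\dots,c_i\}$ is a non-empty proper subset of a transitive $\cF_k$-set. Its setwise stabilizer is therefore a proper subgroup, and at least a $1/60$ fraction of the elements $a\in A_0$ lie outside it. For each such $a$ there is $c\in\Omega_i$ with $ac\notin\Omega_i$, and so
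\[
\|\rho(a)f-f\|\geq f(c)-f(ac)\geq f_i-f_{i+1}.
\]
By \eqref{eq:energy}, $(f_i-f_{i+1})^2\leq120/t=1/2500$. Since $f_3\leq1/3$, we conclude that
\begin{equation}\label{eq:max}
\max f\leq\frac13+\frac2{50}.
\end{equation}

\smallskip\noindent\emph{Step 2: derandomization.}
There are absolute constants $D,N_0$ such that for every $N\geq N_0$, some $D$-regular graph on $N$ vertices has all non-trivial eigenvalues of its normalized adjacency matrix $W$ at most $1/(50t)$ in absolute value \cite{Fri}. After repeating $S$ a bounded number of times, we may assume that $N=|S|\geq N_0$. Label the vertices by the elements $s_1,\dots,s_N$ of $S$. Let $Y$ consist of the products $s_{v_1}\cdots s_{v_t}$ over all walks $v_1,\dots,v_t$ in the graph. Then $|Y|=ND^{t-1}=O(k)$ and $L(Y)\leq tk$. Note that $Y$ does not depend on $H$.

On $\ell^2(\cF_k/H)^N$, let $\Lambda$ be the block diagonal unitary with blocks $\rho(s_v)$, and let $W$ act on the $N$ coordinates. Let $E$ be the isometry $\phi\mapsto N^{-1/2}(\phi,\dots,\phi)$. Then
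\[
\rho(Y)=E^*\Lambda(W\Lambda)^{t-1}E,\qquad P^t=E^*\Lambda(EE^*\Lambda)^{t-1}E,\qquad\|W-EE^*\|\leq\frac1{50t}.
\]
All the operators involved are contractions. Replacing the copies of $W$ one at a time gives $\|\rho(Y)-P^t\|\leq1/50$. By \eqref{eq:max},
\[
\frac{|Y\cap gH|}{|Y|}=\langle\rho(Y)\mathbf 1_H,\mathbf 1_{gH}\rangle\leq\frac13+\frac3{50}<0.4.\qedhere
\]
\end{proof}

The reason for controlling all cosets, and not just $H$ itself, is that spreadness then survives multiplication by \emph{arbitrary} words, provided each of them is used many times. Fix $r=2000$.

\begin{defn}\label{def:twist}
Let $Y\subseteq\cF_k$ and $n\geq r|Y|$. Split $\{1,\dots,n\}$ into $m=\lceil n/r\rceil$ blocks $I_1,\dots,I_m$ of size at most $r$. Choose $y_1,\dots,y_n$ uniformly from $Y$ and random Hadamard words $u_1,\dots,u_m$, all independently. The \emph{random twist of $Y$ of size $n$} is the multi-set
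\[
\{u_jy_i\mid1\leq j\leq m,\ i\in I_j\}.
\]
\end{defn}

\begin{lem}\label{lem:twist}
If $Y$ is $\alpha$-spread and $\alpha\geq0.4$, then a random twist of $Y$ is $(\alpha+0.05)$-spread with probability at least $0.99$.
\end{lem}

\begin{proof}
Call a coloring of the $|Y|$ entries of $Y$ by four colors \emph{balanced} if each color class has size at most $\alpha|Y|$. Fix a balanced coloring, and fix one color for each block. By Hoeffding's inequality, the probability that more than $(\alpha+0.05)n$ of the $y_i$ have the color of their block is at most $e^{-n/200}$. The number of choices made is at most $4^{|Y|+m}\leq4^{3n/r}$. As $n\geq r=2000$, we have $4^{3n/r}e^{-n/200}<0.01$. So with probability at least $0.99$, none of these events occurs. Assume this.

Let $H$ have index at least $3$. Its left cosets partition $Y$ into parts of size at most $\alpha|Y|$. As long as there are five or more parts, merge the two smallest; their union has size at most $0.4|Y|$. We end with a balanced coloring in which the intersection of $Y$ with each coset is monochromatic.

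Now $u_jy_i\in gH$ if and only if $y_i\in u_j^{-1}gH$. Give $I_j$ the color of the coset $u_j^{-1}gH$, or any color if this coset misses $Y$. It follows that at most $(\alpha+0.05)n$ elements of the twist lie in $gH$.
\end{proof}

\subsection{Reaching the Gilbert--Varshamov bound}
There remain the $2^k-1$ subgroups of index $2$, and these are few enough for a union bound. To lose nothing in the rate, we need a twist to have the same tail as $n$ independent words, although it uses only about $n/r$ Hadamard words. This is achieved by twisting twice.

For a non-trivial homomorphism $\chi\colon\cF_k\to\{\pm1\}$, let $\beta_\chi(Z)$ be the average of $\chi$ over $Z$. Thus $\wt_{\ker\chi}(Z)=\frac12(1-\beta_\chi(Z))|Z|$.

\begin{lem}\label{lem:mgf}
Let $\chi\colon\cF_k\to\{\pm1\}$ be a non-trivial homomorphism.
\begin{enumerate}
\item If $Z$ is a random twist of size $rm$ of a fixed multi-set, then $\Ex\exp(m\beta_\chi(Z)^2/4)\leq\sqrt2$.
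\item If $A$ is a random twist of size $n$ of a fixed multi-set $Z$, and $\tau=\tanh t$, then
\[
\Ex\exp(tn\beta_\chi(A))\leq(\cosh t)^n\exp\big(nr\tau^2\beta_\chi(Z)^2/2\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) All $m$ blocks have size $r$. Given the $y_i$, we have $\beta_\chi(Z)=\frac1m\sum_j\chi(u_j)b_j$, where $|b_j|\leq1$ and the $\chi(u_j)$ are independent uniform signs. Hence $\Ex e^{a\beta_\chi(Z)}\leq e^{a^2/(2m)}$ for all real $a$. With $g$ an independent standard Gaussian,
\[
\Ex e^{m\beta_\chi(Z)^2/4}=\Ex e^{g\sqrt{m/2}\,\beta_\chi(Z)}\leq\Ex e^{g^2/4}=\sqrt2.
\]

(2) Write $\beta=\beta_\chi(Z)$. The blocks are independent. Conditioning on the sign of its Hadamard word, a block of size $p\leq r$ contributes the factor
\begin{align*}
\frac{(\cosh t+\beta\sinh t)^p+(\cosh t-\beta\sinh t)^p}2
&=(\cosh t)^p\,\frac{(1+\beta\tau)^p+(1-\beta\tau)^p}2\\
&\leq(\cosh t)^p\cosh(p\beta\tau)\leq(\cosh t)^pe^{pr\beta^2\tau^2/2}.
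\end{align*}
Multiplying over the blocks proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ and $C_1$ be as in Proposition \ref{prop:spread}, and put $\tau=1-2\delta$. Choose $\delta_0<1/2$ so that $\delta_0\leq\delta<1/2$ implies
\begin{equation}\label{eq:tau}
\tau^2\leq\min\Big\{\frac1{4r^3},\ \frac1{2r^2C_1}\Big\}.
\end{equation}
By Fact \ref{fact:entropy}(3), $n\geq k/\tau^2\geq2r^2C_1k$. So $m=\lfloor n/r^2\rfloor$ satisfies $m\geq n/(2r^2)\geq|Y|$.

Let $Z$ be a random twist of $Y$ of size $rm$, and let $A$ be a random twist of $Z$ of size $n$. Both are defined, since $rm\geq r|Y|$ and $n\geq r|Z|$. Clearly $L(A)\leq(C_1+2)k$.

By two applications of Lemma \ref{lem:twist}, $A$ is $1/2$-spread with probability at least $0.98$. In that case $\wt_H(A)\geq n/2>\delta n$ for every $H$ of index at least $3$.

Every subgroup of index $2$ is the kernel of some non-trivial $\chi\colon\cF_k\to\{\pm1\}$, and $\wt_{\ker\chi}(A)<\delta n$ if and only if $\beta_\chi(A)>\tau$. Choose $t>0$ with $\tanh t=\tau$. By \eqref{eq:tau},
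\[
\frac{nr\tau^2}2\leq\frac n{8r^2}\leq\frac m4.
\]
So the two parts of Lemma \ref{lem:mgf} combine to give $\Ex e^{tn\beta_\chi(A)}\leq\sqrt2(\cosh t)^n$.

Since $e^{2t}=(1-\delta)/\delta$ and $\cosh t=1/(2\sqrt{\delta(1-\delta)})$, we have $e^{-t\tau}\cosh t=2^{H_2(\delta)-1}$. Markov's inequality now yields
\[
\Pro[\beta_\chi(A)>\tau]\leq\sqrt2\cdot2^{-n(1-H_2(\delta))}\leq\sqrt2\cdot2^{-k-1}.
\]
Summing over all $\chi$, the probability that $\delta(A;\cF_k)<\delta$ is at most $0.02+1/\sqrt2<1$.
\end{proof}

\subsection{High rates}
At high rates we keep the basis itself, and append words that detect the small syndromes. The main cost comes from a single scale, where we use the first moment argument for selective families (cf.\ \cite{KG}).

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let
\[
\psi(\lambda)=-\ln(1-\lambda e^{-\lambda})=\lambda-\ln(e^\lambda-\lambda),
\]
so that $c_*=\ln2/\psi(1)$. On $[0,1]$ we have $\psi''(\lambda)=-((2-\lambda)e^\lambda-1)/(e^\lambda-\lambda)^2<0$. Also $\psi(0)=0$, $\psi'(0)=1$ and $\psi(1)<1/2$. Hence $\psi(\lambda)\geq\lambda\psi(1)$ on $[0,1]$, and there is $\lambda_0\in(0,1)$ such that $\psi(\lambda)\geq2\lambda\psi(1)$ on $[0,\lambda_0]$.

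Fix $0<\eps<1/2$ with $c_*(1+\eps)/(1-\eps)<c$. Let $\ell=\lfloor(1-\eps)/\delta\rfloor$, so that $k\geq\ell^2$. Take $\delta$ small enough that $\eps\ln\ell\geq2+\ln(1/\lambda_0)$. Considering $\lambda\geq\lambda_0$ and $\lambda<\lambda_0$ separately, we get
\begin{equation}\label{eq:psi}
(1+\eps)\frac{\psi(\lambda)}{\lambda\psi(1)}\ln\ell\geq2+\ln\frac\ell\lambda\qquad\text{for }1/\ell\leq\lambda\leq1.
\end{equation}

Let $m=\lceil(1+\eps)k\ln\ell/(\ell\psi(1))\rceil$, and let $h_1,\dots,h_m$ be independent products of $\ell$ uniformly random letters. Consider $C\subseteq B$ of size $s$ with $k/\ell^2\leq s\leq k/\ell$, and put $\lambda=\ell s/k\in[1/\ell,1]$. A given $h_i$ has exactly one letter in $C$ with probability $\lambda(1-\lambda/\ell)^{\ell-1}\geq\lambda e^{-\lambda}$. By \eqref{eq:psi}, the probability that for some $C$ of size $s$ no $h_i$ has this property is at most
\[
\binom kse^{-m\psi(\lambda)}\leq\Big(\frac{e\ell}\lambda\Big)^se^{-s(2+\ln(\ell/\lambda))}=e^{-s}.
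\]
The sum over $s$ is less than $1$. By Observation \ref{obs:one}, we can therefore fix the $h_i$ so that no subgroup with $k/\ell^2\leq|\Synd(H)|\leq k/\ell$ contains all of them.

Let $Q\subseteq\cF_m$ be given by Theorem \ref{thm:short}(2) with $\Delta=\lceil k/\ell\rceil\leq m$. Let $\pi\colon\cF_m\to\cF_k$ send the basis to $h_1,\dots,h_m$. Let $T$ be given by Proposition \ref{prop:tree} with $s_0=\lceil k/\ell^2\rceil$. Define
\[
A=B\sqcup\pi(Q)\sqcup T.
\]
Every proper subgroup $H$ satisfies $\wt_H(A)\geq k/\ell$. Indeed, if $|\Synd(H)|\geq k/\ell$, this holds already for $B$. If $|\Synd(H)|\leq s_0$, then $\wt_H(T)\geq\sqrt{ks_0}\geq k/\ell$. In the remaining range, $\wt_H(\pi(Q))\geq\Delta$ by Fact \ref{fact:subst}.

We have $L(A)\leq\max\{k,m\ell\}=O(k\ln\ell)$, and
\[
|A|\leq k+m+12000\big(\sqrt{m\Delta}+\sqrt{ks_0}\big)=k\Big(1+\frac{(1+\eps)\ln\ell}{\psi(1)\ell}+O\Big(\frac{\sqrt{\ln\ell}}\ell\Big)\Big).
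\]
As $\delta\to0$,
\[
\frac{\ln\ell}\ell=(1+o(1))\frac{H_2(\delta)\ln2}{1-\eps}.
\]
So for small $\delta$ we have $|A|\leq(1+cH_2(\delta))k\leq k/(1-\eps)$. Consequently $\delta(A;\cF_k)\geq(1-\eps)/\ell\geq\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The expression in parentheses equals $kH_2(\delta)/(1-H_2(\delta))$. For $\delta$ below some absolute $\delta_1>0$, use Theorem \ref{thm:high} with $c=2$. For $\delta\geq\delta_0$, Theorem \ref{thm:main} gives $|A|\leq3k/(1-H_2(\delta))$, and $H_2(\delta)\geq H_2(\delta_0)$. For $\delta_1\leq\delta\leq\delta_0$, use the code of size $O(k)$ that Theorem \ref{thm:main} gives for $\delta_0$.
\end{proof}

\section{Finite groups}\label{sec:finite}

By \cite{BL}, sampling all of $A$ at once cannot work for general finite groups, because they have too many maximal subgroups. We instead lift $A$ through one chief factor at a time, as one lifts generating sets in Gasch\"utz's lemma \cite{Gas}. Each step involves few new maximal subgroups, and it never harms the earlier ones. Sorting maximal subgroups by chief factors is a known device in the study of random generation; see \cite{Lub}.

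\begin{thm}[{\cite[Theorem 1.4]{LPS}}]\label{thm:LPS}
There is an absolute constant $c$ such that every finite group has at most $cq^{3/2}$ core-free maximal subgroups of index $q$.
\end{thm}

Fix an integer $b\geq0$ with $cq^{3/2}\leq q^b$ for all $q\geq2$. Let $\kappa=b+2$, and define $\delta_q$ by \eqref{eq:deltaq}.

\begin{lem}\label{lem:lift}
Let $G$ be a finite group generated by $k$ elements, and let $N$ be a minimal normal subgroup. Every $n$-tuple in $G/N$ has a lift $A$ to $G$ such that $\wt_M(A)\geq\delta_{[G:M]}n$ for all maximal subgroups $M$ not containing $N$. If $N$ is abelian, this holds also with $\kappa=1$.
\end{lem}

\begin{proof}
Lift the entries uniformly and independently. Let $M\not\geq N$ be maximal, of index $q$. Then $MN=G$, so $M$ contains exactly a $1/q$ fraction of each coset of $N$. Thus $\wt_M(A)$ has distribution $\mathrm{Bin}(n,1-1/q)$, and Fact \ref{fact:entropy}(1) gives
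\[
\Pro[\wt_M(A)<\delta_qn]\leq q^{-k-\kappa}.
\]
We count the subgroups $M$ in two cases.

Suppose $M\cap N=1$. Then $q=|N|$, and $M$ maps isomorphically onto $G/N$. So $M$ is generated by lifts of $k$ fixed generators of $G/N$. There are at most $|N|^k$ such $M$, and their failure probabilities add up to at most $|N|^{-\kappa}\leq1/2$.

Suppose $M\cap N\neq1$. By the minimality of $N$, the subgroup $M\cap N$ is not normal in $G$, so its normalizer is $M$. Hence $C_G(N)\leq M$. In particular, this case does not occur when $N$ is abelian. Conversely, a normal subgroup of $G$ contained in $M$ meets $N$ trivially, and so centralizes $N$. Therefore $M/C_G(N)$ is a core-free maximal subgroup of $G/C_G(N)$. By Theorem \ref{thm:LPS}, the failure probabilities in this case add up to at most
\[
\sum_{q\geq2}q^{b-k-\kappa}\leq\sum_{q\geq2}q^{-3}<\frac14.
\]
The total is less than $1$, so a suitable lift exists.
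\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use induction on $|G|$; there is nothing to prove for the trivial group. Let $N$ be a minimal normal subgroup. Take a tuple satisfying \eqref{eq:qary} in $G/N$, and lift it by Lemma \ref{lem:lift}. Maximal subgroups containing $N$ keep their index and their weight, and the lemma handles all the others. In a solvable group, every $N$ that arises is abelian.

Finally, suppose $\delta<1/2$ and $n(1-H_2(\delta))\geq k+\kappa$. Then $\delta_q\geq\delta$ for all $q$, by Fact \ref{fact:entropy}(2). Every proper subgroup lies in a maximal one, so $\delta(A;G)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The group $\FF_2^k$ shows that the code is necessary. Conversely, suppose it exists. The bound of \cite{MRRW} states that binary codes of normalized distance at least $\eta$ have rate at most $H_2(1/2-\sqrt{\eta(1-\eta)})+o(1)$. With $\eta=0.43$, this gives $k\leq0.045n$ for large $n$. On the other hand, $1-H_3(\delta)\geq1-H_3(1/2)>0.053$. So for large $n$, Fact \ref{fact:entropy}(2) gives $\delta_q\geq\delta$ for all $q\geq3$.

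Let $\Phi=G^2[G,G]$. Then $G/\Phi$ is a quotient of $\FF_2^k$, so the code provides an $n$-tuple in $G/\Phi$ with detection probability at least $\delta$. Lift it to $G$ along a chief series through $\Phi$, using Lemma \ref{lem:lift} at each step. Maximal subgroups containing $\Phi$ are handled by the code. All the others have index at least $3$, and are handled by the lemma.
\end{proof}

\begin{rem}\label{rem:profinite}
Theorem \ref{thm:finite} extends to profinite groups $G$ that are topologically generated by $k$ elements, with $M$ ranging over open maximal subgroups. Indeed, for each open normal subgroup $N$, the tuples satisfying \eqref{eq:qary} in $G/N$ form a non-empty closed subset of $G^n$. These subsets shrink with $N$, so by compactness they have a common point.
\end{rem}

\section{An obstruction in free groups}\label{sec:obstruction}

By Remark \ref{rem:profinite}, the bound \eqref{eq:qary} can be met in the profinite completion of $\cF_k$. We now show that it cannot be met in $\cF_k$ itself. The tool is the graph completion argument behind M.~Hall's theorem \cite{Hall,Sta}.

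\begin{lem}\label{lem:hall}
Let $k\geq2$, and let $K\leq\cF_k$ have index $2$. Any $2k-2$ or fewer elements of $K$ lie in a common subgroup of index $q$ in $\cF_k$, for every sufficiently large $q$.
\end{lem}

\begin{proof}
Let $H$ be the subgroup they generate. By Schreier's formula, a proper subgroup of finite index in $\cF_k$ has rank at least $2k-1$. So $H$ has infinite index.

The Stallings graph of $H$ is a finite connected graph with a base vertex. Each $x_i$ acts on its vertices as a partial injection, and $H$ is the set of reduced words that label loops at the base vertex. Since the index is infinite, some $x_i$ is undefined at some vertex $v$. Attach to $v$ a directed path of new vertices, with all edges labeled $x_i$, so that there are $q$ vertices in total. Then extend every partial injection to a permutation. This is a transitive action on $q$ points in which $H$ fixes the base vertex. The stabilizer of that vertex is the required subgroup.
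\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Let $|A|=n$, and pick $k-2$ elements of $A$. The homomorphisms $\cF_k\to\FF_2$ vanishing on them include a $2$-dimensional space. Every element of $\cF_k$ is killed by at least one of the three non-zero members of this space. So some subgroup of index $2$ contains at least $k-2+(n-k+2)/3$ elements of $A$.

By Lemma \ref{lem:hall}, for every large prime $q$ there is a subgroup $M$ of index $q$, necessarily maximal, with
\[
|A\cap M|\geq\min\Big\{2k-2,\ k-2+\frac{n-k+2}3\Big\}.
\]
For large $k$ the right hand side exceeds $k+\kappa+1$. But $H_q(x)\to x$ uniformly as $q\to\infty$, so $\delta_qn\to n-k-\kappa$. Thus for large $q$, the bound \eqref{eq:qary} would require $|A\cap M|\leq k+\kappa+1$.
\end{proof}

\begin{rem}\label{rem:barrier}
Lemma \ref{lem:hall} also marks a limit of our proof of Theorem \ref{thm:main}, which relies on subgroups of index at least $3$ being easier to detect than those of index $2$. If $|A|\leq2k-2$, then for each $K$ of index $2$ there are maximal subgroups of arbitrarily large index containing $A\cap K$. So no such gap exists at rates above $1/2$.
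\end{rem}

\section{Open problems}\label{sec:open}

\begin{problem}
Do universal codes reach the binary GV bound for every $0<\delta<1/2$? In particular, can $c_*$ be replaced by $1$ in Theorem \ref{thm:high}? By Theorem \ref{thm:finite}, no single finite group can witness a negative answer. By Remark \ref{rem:barrier}, a positive answer needs a different method at high rates.
\end{problem}

\begin{problem}
What is the best trade-off between the rate of a universal code and its detection probability against maximal subgroups of large index? Proposition \ref{prop:obstruction} shows that it differs from the one for finite groups.
\end{problem}

\begin{problem}
Give explicit versions of Theorems \ref{thm:short} and \ref{thm:high}.
\end{problem}

\begin{thebibliography}{GHKPV}

\bibitem[BL]{BL} M. Best and A. Lubotzky, \emph{Random non-commutative error-correcting codes}, arXiv:2610.38804 (2026).

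\bibitem[CDL]{CDL} M. Chapman, I. Dinur and A. Lubotzky, \emph{Non-commutative error correcting codes and proper subgroup testing}, arXiv:2406.17372 (2024).

\bibitem[CMR]{CMR} S. Chen, C. Moore and A. Russell, \emph{Small-bias sets for nonabelian groups: derandomizing the Alon--Roichman theorem}, arXiv:1304.5010 (2013).

\bibitem[Fri]{Fri} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008), no. 910.

\bibitem[GHKPV]{GHKPV} A. G\'al, K. A. Hansen, M. Kouck\'y, P. Pudl\'ak and E. Viola, \emph{Tight bounds on computing error-correcting codes by bounded-depth circuits with arbitrary gates}, IEEE Trans. Inform. Theory 59 (2013).

\bibitem[Gas]{Gas} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann gestellten Problem}, Math. Nachr. 14 (1955).

\bibitem[Gil]{Gil} E. N. Gilbert, \emph{A comparison of signalling alphabets}, Bell System Tech. J. 31 (1952).

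\bibitem[Hal]{Hall} M. Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949).

\bibitem[Hoe]{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).

\bibitem[JMRW]{JMRW} F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson, \emph{Almost Ramanujan expanders from arbitrary expanders via operator amplification}, arXiv:2209.07024 (2022).

\bibitem[KG]{KG} J. Koml\'os and A. G. Greenberg, \emph{An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels}, IEEE Trans. Inform. Theory 31 (1985).

\bibitem[LPS]{LPS} M. W. Liebeck, L. Pyber and A. Shalev, \emph{On a conjecture of G. E. Wall}, J. Algebra 317 (2007).

\bibitem[Lub]{Lub} A. Lubotzky, \emph{The expected number of random elements to generate a finite group}, J. Algebra 257 (2002).

\bibitem[MRRW]{MRRW} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory 23 (1977).

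\bibitem[RV]{RV} E. Rozenman and S. Vadhan, \emph{Derandomized squaring of graphs}, Proceedings of APPROX--RANDOM 2005.

\bibitem[Spi]{Spi} D. A. Spielman, \emph{Linear-time encodable and decodable error-correcting codes}, IEEE Trans. Inform. Theory 42 (1996).

\bibitem[Sta]{Sta} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem[Var]{Var} R. R. Varshamov, \emph{Estimate of the number of signals in error correcting codes}, Dokl. Akad. Nauk SSSR 117 (1957).

\end{thebibliography}

\end{document}
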